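\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{Ramanujam's vanishing for strictly nef divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:}
Let $L$ be a strictly nef divisor on a normal complex projective variety $X$ of
dimension at least two. The group $H^1(X,-L)$ need not vanish. We show that, among
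all line bundles $M$ numerically equivalent to a positive multiple of $L$, at most
one has $H^1(X,M^{-1})\neq 0$, and that this group is then one-dimensional. On a
smooth variety, the exception is the pull-back of $T_{\PP^1}$ by a multivalued map
with dense unitary monodromy. For an arbitrary nef divisor $L\not\equiv 0$, we prove
that the numbers $h^1(X,M^{-1})$ are bounded unless $L$ is numerically pulled back
from a curve.

\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$. A $\QQ$-Cartier divisor on a projective
variety is \emph{nef} if it has non-negative degree on each curve, and
\emph{strictly nef} if all these degrees are positive. By the theorems of Mumford
and Ramanujam, a nef line bundle $M$ of numerical dimension at least two on a normal
projective variety satisfies $H^1(X,M^{-1})=0$ (cf.~\cite{Mum67,Ram72}). In
numerical dimension one this is false. If $M=\OO_X(D)$ is effective, the failure can
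be studied through the regular functions on $D$. A strictly nef divisor of numerical
dimension one has no effective multiple, so that method is not available. The
vanishing does fail for such divisors: on Mumford's ruled surface $X\to B$
(cf.~\cite[Chapter I, Example 10.6]{Har70}), the divisor $-K_{X/B}$ is strictly nef
and $h^1(X,K_{X/B})=1$.

Serrano showed that if $L$ is strictly nef on a projective manifold and
$H^1(X,-2L)\neq0$, then $\pi_1(X)$ has a non-abelian linear representation
(cf.~\cite[Proposition 3.7]{Ser95}). Wang and Zhong extended this to terminal
varieties (cf.~\cite[Lemma 5.2]{WZ21}). These results give the vanishing when the
fundamental group is small. They do not bound $h^1$ otherwise, and they leave
undecided whether the lemma of Enriques--Severi--Zariski holds for the powers of a
strictly nef divisor.

\begin{ques}\label{ques}
Let $L$ be a strictly nef Cartier divisor on a normal projective variety $X$ of
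dimension at least two. Is $H^1(X,-mL)=0$ for $m\gg1$? How large can this group be,
and when is it non-zero?
\end{ques}

We first note that no value of $m$ works for all $X$, in any dimension.

\begin{prop}\label{prop_ex}
For all $n\geqslant2$ and $m\geqslant1$, there is a strictly nef Cartier divisor $L$
on a smooth projective $n$-fold $X$ such that $H^1(X,-mL)\neq0$.
\end{prop}

The examples come from the following construction.

\begin{defn}\label{def_sph}
Let $X$ be a projective manifold with universal cover $\widetilde X$. A line bundle
$M$ on $X$ is \emph{spherical} if there are a representation
$\rho:\pi_1(X)\to\mathrm{PU}(2)$ and a non-constant $\rho$-equivariant holomorphic
map $\phi:\widetilde X\to\PP^1$ such that $M$ is the quotient of $\phi^*T_{\PP^1}$
by $\pi_1(X)$.
\end{defn}

For a nef $\QQ$-Cartier divisor $L\not\equiv0$, we write
\[
\Pic_L(X):=\{M\in\Pic(X)\mid M\equiv tL\text{ for some }t>0\}.
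\]
Our main result answers Question \ref{ques} completely. Its last part treats all nef
divisors.

\begin{thm}\label{main}
Let $X$ be a normal projective variety of dimension $n\geqslant2$, and let
$L\not\equiv0$ be a nef $\QQ$-Cartier divisor on $X$.
\begin{enumerate}
\item[(1)] Suppose that $L$ is strictly nef, or that $X$ is smooth and $L$ is not
numerically equivalent to an effective $\QQ$-divisor. Then
\[
\sum_{M\in\Pic_L(X)}h^1(X,M^{-1})\leqslant1 .
\]
\item[(2)] In the situation of \textup{(1)}, let $X$ be smooth and
$M\in\Pic_L(X)$. Then $H^1(X,M^{-1})\neq0$ if and only if $M$ is spherical. In this
case, $\rho$ has dense image in $\mathrm{PU}(2)$.
\item[(3)] In general, $h^1(X,M^{-1})$ is unbounded on $\Pic_L(X)$ if and only if
$L\equiv f^*A$ for a morphism $f:X\to B$ onto a smooth curve and an ample
$\QQ$-divisor $A$ on $B$.
\end{enumerate}
\end{thm}

Thus, in Question \ref{ques}, the group $H^1(X,-mL)$ vanishes for all $m\geqslant1$
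with at most one exception, whatever the singularities and the fundamental group of
$X$ are.

\begin{rem}
Let us comment on the proof and on the scope of Theorem \ref{main}.
\begin{enumerate}
\item[(1)] Viewing a class in $H^1(X,M^{-1})$ as a rank two bundle goes back to
Mumford's proof of Ramanujam's theorem (cf.~\cite{Rei78}). Its use to produce
representations from a strictly nef divisor is due to Serrano \cite{Ser95}. The
further point here is that a single class yields one foliation, and semipositive
metrics on \emph{all} members of $\Pic_L(X)$. The Bochner argument behind the hard
Lefschetz theorem of \cite{Tak97,DPS01} then shows that every other class defines
the same foliation.
\item[(2)] When $L$ is numerically effective, part (3) also uses a formal argument
from Ueda theory (cf.~\cite{Ued83,Nee89}).
\item[(3)] Question \ref{ques} is our formulation of what the results above leave
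open. It is not a named conjecture, and this paper does not settle one. We treat the
first cohomology group only (cf.~Question \ref{ques_higher}).
\end{enumerate}
\end{rem}

By a covering argument, the bound passes to pairs.

\begin{cor}\label{cor}
Let $X$ be a normal projective variety of dimension $n\geqslant2$.
\begin{enumerate}
\item[(1)] If $(X,\Delta)$ is a klt pair and $D$ is a Cartier divisor such that
$D-(K_X+\Delta)$ is strictly nef, then $h^{n-1}(X,D)\leqslant1$.
\item[(2)] If $\pi_1(X_{\mathrm{reg}})$ has no representation with dense image in
$\mathrm{PU}(2)$ (for instance, if it is virtually solvable), then $H^1(X,-L)=0$ for
every strictly nef Cartier divisor $L$.
\end{enumerate}
\end{cor}

\section{Preliminary results}

On a projective manifold $X$ of dimension $n\geqslant2$, we fix a very ample divisor
$H$ and set
\[
(D,D'):=D\cdot D'\cdot H^{n-2}.
\]
By the Hodge index theorem, this form has signature $(1,\dim N^1(X)_\RR-1)$. We use
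two consequences. First, any two classes in the cone
\[
\mathcal C:=\{D\mid (D,D)\geqslant0,\ (D,H)\geqslant0\}
\]
have non-negative product. Second, if $L\not\equiv0$ and
$(L,L)=(L,D)=0\leqslant(D,D)$, then $D$ is numerically proportional to $L$.

\begin{lem}\label{lem_red}
Let $X$ be a normal projective variety of dimension $n\geqslant2$, and $M$ a nef
line bundle on $X$.
\begin{enumerate}
\item[(1)] For a resolution $\mu:Y\to X$, the maps $\Pic(X)\to\Pic(Y)$ and
$H^1(X,M^{-1})\to H^1(Y,\mu^*M^{-1})$ are injective.
\item[(2)] Suppose that $X$ is smooth, and let $S\subseteq X$ be a surface obtained
by successive smooth sections in $|H|$. Then $H^1(X,M^{-1})\to H^1(S,M^{-1}|_S)$ is
injective. In particular, $H^1(X,M^{-1})=0$ if $(M,M)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from $\mu_*\OO_Y=\OO_X$, the projection formula and the Leray spectral
sequence. For (2), the bundle $M(H)$ is ample, so Kodaira's theorem gives
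$H^1(X,M^{-1}(-H))=0$. Hence the restriction to a smooth member of $|H|$ is injective
on $H^1$, and we repeat. If $(M,M)>0$, then $M|_S$ is nef and big, and
$H^1(S,M^{-1}|_S)=0$ by Ramanujam's theorem.
\end{proof}

So only divisors with $(L,L)=0$ matter. For a nef $\QQ$-divisor $L\not\equiv0$ on a
projective manifold, consider the condition
\begin{equation}\label{star}\tag{$*$}
(L,L)=0,\ \text{and no non-zero effective divisor is numerically proportional to }L.
\end{equation}

\begin{lem}\label{lem_star}
Let $g:Y\to X$ be a generically finite surjective morphism from a projective
manifold of dimension $n\geqslant2$ to a projective variety. Let $L$ be strictly nef
on $X$, and put $N:=g^*L$. Then either $(N,N)>0$, or $N$ satisfies \eqref{star}.
\end{lem}

\begin{proof}
Suppose that $(N,N)=0$, and let $A$ be very ample on $X$. Since $kH-g^*A$ is nef for
$k\gg1$, we get $N^2\cdot(g^*A)^{n-2}=0$. Assume that $D\equiv cN$ is effective and
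non-zero, so that $c>0$. Then
\[
g_*D\cdot A^{n-1}=c\,(\deg g)\,L\cdot A^{n-1}>0 .
\]
Hence $g_*D\neq0$, and $g_*D\cdot A^{n-2}$ is represented by a non-zero effective
one-cycle. Its $L$-degree is $cN^2\cdot(g^*A)^{n-2}=0$, which contradicts the strict
nefness.
\end{proof}

\begin{lem}\label{lem_zar}
Let $L\not\equiv0$ be a nef $\QQ$-divisor on a projective manifold, with $(L,L)=0$.
Let $Z\neq R$ be effective divisors such that $(Z,L)=(R,L)=0$ and $Z-R\equiv cL$ for
some $c\in\RR$. Then some non-zero effective divisor supported on $Z+R$ is
numerically proportional to $L$.
\end{lem}

\begin{proof}
Write $Z-R=P-Q$, with $P$ and $Q$ effective and without common components. By
symmetry, we may assume $P\neq0$. As $L$ is nef and $P\leqslant Z$, we have
$(P,L)=0$. So $(P,P-Q)=0$, and thus $(P,P)=(P,Q)\geqslant0$. By the Hodge index
theorem, $P$ is numerically proportional to $L$.
\end{proof}

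We end this section by stating three theorems that we shall quote.

\begin{thm}[{cf.~\cite{UY86}, \cite[Chapter IV, \S4]{Kob87}}]\label{thm_UY}
Let $V$ be a rank two vector bundle on a projective manifold $X$. If $V$ is slope
stable with respect to $H$ and $(c_1(V)^2-4c_2(V))\cdot H^{n-2}=0$, then the bundle
of lines in $V$ is the flat $\PP^1$-bundle of a representation
$\pi_1(X)\to\mathrm{PU}(2)$.
\end{thm}

\begin{thm}[{cf.~\cite[Theorem 2.1]{Tot00}}]\label{thm_Tot}
Suppose that a projective manifold carries three pairwise disjoint, connected,
non-zero effective divisors with proportional numerical classes. Then it has a
morphism onto a smooth curve such that each of them is a rational multiple of a
fibre.
\end{thm}

\begin{thm}[{cf.~\cite[Theorem 2.1]{BCE02}}]\label{thm_nefred}
Let $L$ be a nef divisor on a projective manifold $Y$. There is an almost
holomorphic dominant map $f:Y\dashrightarrow B$ with connected fibres onto a normal
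projective variety with the following properties. The divisor $L$ is numerically
trivial on the general fibre, and $L\cdot C>0$ for every irreducible curve $C$
through a very general point which is not contracted by $f$.
\end{thm}

\section{Spherical line bundles, Proof of Theorem \ref{main} (1) and (2)}

In this section, we first show that a non-zero class in $H^1(X,M^{-1})$ is explained
either by an effective divisor or by a spherical structure
(Proposition \ref{prop_dich}). We then show that one spherical structure controls the
whole of $\Pic_L(X)$ (Proposition \ref{prop_bochner}).

\begin{prop}[{cf.~\cite{Rei78}, \cite[Proposition 3.7]{Ser95}}]\label{prop_dich}
Let $M\not\equiv0$ be a nef line bundle on a projective manifold $X$ of dimension
$n\geqslant2$, and let $0\neq e\in H^1(X,M^{-1})$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is a non-zero effective divisor $D$, numerically proportional to
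$M$, such that $e$ maps to zero in $H^1(X,M^{-1}(D))$.
\item[(b)] $M$ is spherical.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem_red}, $(M,M)=0$. The class $e$ gives a non-split extension
\[
0\longrightarrow\OO_X\longrightarrow V\longrightarrow M\longrightarrow0,
\qquad c_1(V)=M,\quad c_2(V)=0 .
\]

Suppose first that $V$ is not slope stable. Then there is a saturated invertible
subsheaf $A\subseteq V$ with $2(A,H)\geqslant(M,H)>0$. Since $A$ has no non-zero map
to $\OO_X$, the composite $A\to M$ is non-zero. So $A=M(-D)$ for an effective divisor
$D$, and $D\neq0$ as the extension does not split. The pull-back of the extension to
$A$ splits, which means that $e$ maps to zero in $H^1(X,M^{-1}(D))$.

The induced section of $V\otimes A^{-1}$ has no divisorial zeros. Therefore
\[
0\leqslant c_2(V\otimes A^{-1})\cdot H^{n-2}=(-A,M-A)=(D,D)-(M,D).
\]
It follows that $(M-2D,M-2D)=4\big((D,D)-(M,D)\big)\geqslant0$. We also have
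$(M-2D,H)=(2A-M,H)\geqslant0$. Thus $M-2D\in\mathcal C$, and
\[
0\leqslant(M,M-2D)=-2(M,D)\leqslant0 .
\]
Hence $(M,D)=0\leqslant(D,D)$. So $D$ is numerically proportional to $M$, and (a)
holds.

Suppose now that $V$ is slope stable. By Theorem \ref{thm_UY}, the bundle $P\to X$ of
lines in $V$ is flat, with monodromy $\rho:\pi_1(X)\to\mathrm{PU}(2)$. The subbundle
$\OO_X\subseteq V$ is a section $\sigma$ of $P$, that is, a $\rho$-equivariant
holomorphic map $\phi:\widetilde X\to\PP^1$. We have
\[
\sigma^*T_{P/X}\cong\mathcal Hom(\OO_X,V/\OO_X)\cong M .
\]
If $\phi$ were constant, $M$ would be flat and hence numerically trivial. So (b)
holds.
\end{proof}

Let $M$ be spherical, and let $w$ be an affine coordinate on $\PP^1$. The
Fubini--Study metric is invariant under $\mathrm{PU}(2)$, so it induces a smooth
metric on $M$. Up to a positive constant, its curvature form is
\[
\theta=\frac{i\,d\phi\wedge d\bar\phi}{(1+|\phi|^2)^2}\geqslant0 .
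\]
In particular, $M$ is nef, $M\not\equiv0$ and $(M,M)=0$. The differential of $\phi$
descends to a non-zero section
\[
s_0=d\phi\otimes\partial_w\in H^0(X,\Omega^1_X\otimes M).
\]
We denote by $R\geqslant0$ the divisorial part of its zero scheme. Since $\theta$
vanishes at every point of $R$, we have $(R,M)=0$.

\begin{prop}\label{prop_bochner}
With this notation, for every line bundle $M'\equiv tM$ with $t>0$, we have
\[
h^1(X,M'^{-1})\leqslant h^0\big(X,M'\otimes M^{-1}(R)\big).
\]
\end{prop}

\begin{proof}
By the $\partial\bar\partial$-lemma, $M'$ has a smooth metric whose curvature form is
a positive constant multiple of $\theta$. Fix a K\"ahler metric on $X$. Let $u$ be a
harmonic $(0,1)$-form with values in $E:=M'^{-1}$, and let $D'$ be the $(1,0)$-part
of the Chern connection of $E$.

At a given point, choose an orthonormal coframe which diagonalizes the curvature of
$M'$, with eigenvalues $\lambda_1,\dots,\lambda_n\geqslant0$. Let $u_1,\dots,u_n$ be
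the components of $u$. The Akizuki--Nakano identity
$\Delta''=\Delta'+[i\Theta(E),\Lambda]$ gives
\[
0=\|D'u\|^2+\int_X\sum_k\Big(\sum_{j\neq k}\lambda_j\Big)|u_k|^2\,dV .
\]
Therefore $D'u=0$, and $\lambda_ju_k=0$ for all $j\neq k$. The latter says that
$\theta\wedge u=0$.

Let $\varepsilon$ be a local holomorphic frame of $M'$, put $h:=|\varepsilon|^2$, and
write $u=\bar\beta\otimes\varepsilon^{-1}$ with $\beta$ of type $(1,0)$. Then
\[
s:=h^{-1}\beta\otimes\varepsilon
\]
does not depend on $\varepsilon$. The equation $D'u=0$ reads
$\partial(h^{-1}\bar\beta)=0$, so $s\in H^0(X,\Omega^1_X\otimes M')$. As $\theta$ is
real, we also get $\theta\wedge s=0$, and hence $s_0\wedge s=0$.

Now $s_0$ embeds $M^{-1}(R)$ as a saturated subsheaf of $\Omega^1_X$. So $s$ is a
section of $M'\otimes M^{-1}(R)$. The map $u\mapsto s$ is conjugate-linear and
injective, which proves the inequality.
\end{proof}

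\begin{cor}\label{cor_smooth}
If $L$ satisfies \eqref{star} on a projective manifold $X$, then
$\sum_{M\in\Pic_L(X)}h^1(X,M^{-1})\leqslant1$.
\end{cor}

\begin{proof}
We may assume that $H^1(X,M^{-1})\neq0$ for some $M\in\Pic_L(X)$. By
Proposition \ref{prop_dich} and \eqref{star}, $M$ is spherical. Let $M'\in\Pic_L(X)$,
and let $Z$ be any member of $|M'\otimes M^{-1}(R)|$. Then $Z-R\equiv cL$ for some
$c$, so $(Z,L)=(R,L)=0$. Lemma \ref{lem_zar} and \eqref{star} force $Z=R$.

Hence this linear system is empty if $M'\not\cong M$, and consists of one divisor if
$M'\cong M$. We conclude by Proposition \ref{prop_bochner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
If $L$ is strictly nef, we pass to a resolution by Lemma \ref{lem_red} (1) and apply
Lemma \ref{lem_star}. So in both cases we may assume that $X$ is smooth, and that
either $(L,L)>0$ or $L$ satisfies \eqref{star}. Now apply Lemma \ref{lem_red} (2) or
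Corollary \ref{cor_smooth}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
If $(L,L)>0$, then $H^1(X,M^{-1})=0$ and $M$ is not spherical. So we may assume
\eqref{star}. The ``only if'' part then follows from Proposition \ref{prop_dich}.

Conversely, let $M$ be spherical. Regard the Fubini--Study form as an invariant
$(0,1)$-form on $\PP^1$ with values in $\Omega^1_{\PP^1}$. Its pull-back descends to
the $\bar\partial$-closed $M^{-1}$-valued form
\[
u_0=\frac{d\bar\phi}{(1+|\phi|^2)^2}\otimes dw,
\qquad\text{and}\qquad i\,s_0\wedge u_0=\theta .
\]
If $u_0$ were $\bar\partial$-exact, so would be $\theta$, since $s_0$ is holomorphic.
This is impossible, because $\int_X\theta\wedge\omega^{n-1}>0$ for a K\"ahler form
$\omega$. Thus $H^1(X,M^{-1})\neq0$.

Finally, suppose that the image of $\rho$ is not dense. A proper closed subgroup of
$\mathrm{PU}(2)\cong\mathrm{SO}(3)$ is finite or preserves an axis. So there is a
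non-empty finite invariant set $\Sigma\subseteq\PP^1$, say of cardinality $k$. The
divisor $\phi^*\Sigma$ descends to an effective divisor $D$ on $X$. The equivariant
line bundle $\OO_{\PP^1}(2\Sigma)\otimes T_{\PP^1}^{-k}$ has degree zero, so it is
given by a character of $\pi_1(X)$. Hence $2D\equiv kM$, which contradicts
\eqref{star}.
\end{proof}

\section{Numerically effective divisors, Proof of Theorem \ref{main} (3)}

It remains to bound the classes in case (a) of Proposition \ref{prop_dich}. We do
this on surfaces, and then use the nef reduction.

\begin{prop}\label{prop_surf}
Let $L\not\equiv0$ be a nef $\QQ$-divisor on a smooth projective surface $S$. Suppose
that $h^1(S,M^{-1})$ is unbounded on $\Pic_L(S)$. Then $S$ has a morphism onto a
curve whose fibres are numerically proportional to $L$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_red}, $L^2=0$. We call an irreducible curve $C$ \emph{null} if
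$L\cdot C=0$. Every component of an effective divisor $P$ proportional to $L$ is
null. Each connected component $P'$ of such a divisor is again proportional to $L$,
since $P'^2=P'\cdot P=0$. We assume that there is no morphism as in the statement,
and we shall bound $h^1(S,M^{-1})$.

\medskip\noindent
\textbf{Step 1. There are only finitely many null curves.}
Otherwise, take three pairwise disjoint sets of null curves, each of cardinality
larger than the Picard number. Each set satisfies a non-trivial numerical relation.
By Lemma \ref{lem_zar}, each set supports a connected non-zero effective divisor
proportional to $L$. These three divisors have no common components and have zero
intersection numbers, so they are pairwise disjoint. Theorem \ref{thm_Tot} gives a
contradiction.

\medskip\noindent
\textbf{Step 2. Reduction to thickenings of finitely many curves.}
Suppose that some $M\in\Pic_L(S)$ is spherical. For $M'\in\Pic_L(S)$, every member of
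$|M'\otimes M^{-1}(R)|$ is supported on null curves. By Step 1, this linear system
has at most one member. So $h^1(S,M'^{-1})\leqslant1$ by
Proposition \ref{prop_bochner}.

We may therefore assume that no $M\in\Pic_L(S)$ is spherical. Apply
Proposition \ref{prop_dich} to a basis of $H^1(S,M^{-1})$, and add up the resulting
divisors. We obtain an effective divisor $D$, proportional to $L$, such that
$H^1(S,M^{-1})\to H^1(S,M^{-1}(D))$ is zero. Consequently,
\begin{equation}\label{eq_bound}
h^1(S,M^{-1})\leqslant h^0\big(D,M^{-1}(D)|_D\big).
\end{equation}

Call $G$ \emph{primitive} if it is a connected effective divisor proportional to $L$
whose coefficients have greatest common divisor one. An effective divisor $A$
proportional to $L$ and supported on $G$ is an integral multiple of $G$. Indeed, let
$c$ be maximal with $A-cG\geqslant0$. Then $A-cG$ misses a component of $G$, and has
degree zero on all components of $G$. Since $G$ is connected, $A=cG$.

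By Step 1, there are thus finitely many primitive divisors, and $D$ is a sum of
multiples of pairwise disjoint ones. In view of \eqref{eq_bound}, it suffices to fix
a primitive $G$ and to bound $h^0(kG,N|_{kG})$. Here $k\geqslant1$ is arbitrary, and
$N$ is any line bundle on $S$ of degree zero on each component of $G$. Suppose that
these numbers are unbounded.

\medskip\noindent
\textbf{Step 3. A fixed multiple of $G$ is trivial on all thickenings of $G$.}
If $G=A+A'$ with $A,A'>0$, then $A$ is not proportional to $L$ by Step 2. So
$A\cdot A'=-A^2>0$, that is, $G$ is numerically connected. By Ramanujam's lemma
(cf.~\cite[Chapter II, \S12]{BHPV04}), a line bundle on $G$ of degree zero on each
component has $h^0\leqslant1$, with equality only if it is trivial.

Filter $N|_{kG}$ by the subsheaves $N(-jG)|_{(k-j)G}$ for $0\leqslant j\leqslant k$.
The graded pieces are the bundles $N(-jG)|_G$. So $h^0$ drops by at most one from $j$
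to $j+1$. If it drops, then $N(-jG)|_{(k-j)G}$ has a nowhere vanishing section and is
trivial.

Given $\ell\geqslant1$, choose $k$ and $N$ with $h^0(kG,N|_{kG})\geqslant\ell+1$. Let
$j_1<j_2$ be the first two indices at which $h^0$ drops. Then
$j_2\leqslant k-\ell$, so $\OO_S((j_2-j_1)G)$ is trivial on $\ell G$. Hence
$\OO_S(G)|_{\ell G}$ is torsion for every $\ell$.

Let $I$ be the nilpotent ideal of $G$ in $\ell G$. Since $H^0(G,\OO_G^*)=\CC^*$, the
kernel of $\Pic(\ell G)\to\Pic(G)$ is $H^1(1+I)$. The exponential identifies this
group with the vector space $H^1(I)$, so it is torsion free. Let $a$ be the order of
$\OO_S(G)|_G$, and put $F:=aG$. It follows that $\OO_S(F)$ is trivial on $\ell G$ for
all $\ell$.

\medskip\noindent
\textbf{Step 4. The divisor $F$ moves.}
Let $r\geqslant1$. A trivialization of $\OO_S(-F)|_{rF}$ is a regular function $g$ on
$(r+1)F$ which generates the ideal of $F$. It defines a morphism
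\[
(r+1)F\longrightarrow T_r:=\Spec\CC[\tau]/(\tau^{r+1}),\qquad\tau\mapsto g .
\]
This morphism is flat, because multiplication by $g^i$ identifies $\OO_F$ with
$(g^i)/(g^{i+1})$ for $0\leqslant i\leqslant r$. Its graph in $S\times T_r$ is an
embedded deformation of $F$. It is locally given by $g-\tau=0$, so it is non-trivial
to first order.

Hence $T_r$ embeds in the Hilbert scheme of $S$ at $[F]$, for every $r$. So the
Hilbert scheme has positive dimension at $[F]$, and there are infinitely many
effective divisors numerically equivalent to $F$. They all have the same degree and
are supported on null curves. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Suppose that $L\equiv f^*A$. By Stein factorization, we may assume that
$f_*\OO_X=\OO_B$. For divisible $m$, the Leray spectral sequence gives
$h^1(X,-mf^*A)\geqslant h^1(B,-mA)$, and this tends to infinity.

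Conversely, suppose that $h^1(X,M^{-1})$ is unbounded. Let $\mu:Y\to X$ be a
resolution, and let $f:Y\dashrightarrow B$ be the map which Theorem \ref{thm_nefred}
attaches to $\mu^*L$. Since $L\not\equiv0$, we have $\dim B\geqslant1$.

Assume that $\dim B\geqslant2$. Take a very general point $y\in Y$, and a general
smooth complete intersection surface $S$ through $y$. Then $df$ is injective on
$T_yS$. By Lemma \ref{lem_red} and Proposition \ref{prop_surf}, there is an
irreducible curve $C\subseteq S$ through $y$ with $\mu^*L\cdot C=0$. It is not
contracted by $f$, a contradiction.

So $B$ is a smooth curve, and the almost holomorphic map $f$ is a morphism. Its
general fibre $F$ satisfies $(F,F)=(F,\mu^*L)=0$. By the Hodge index theorem,
$\mu^*L\equiv cF$ with $c>0$. In particular, $f$ contracts every curve contracted by
$\mu$. As $X$ is normal, $f$ factors through $X$, and we are done.
\end{proof}

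\begin{rem}
Theorem \ref{main} (1) does not extend to effective divisors which are not
numerically pulled back from a curve. Let $V$ be the non-split extension of $\OO_E$
by $\OO_E$ on an elliptic curve $E$, and let $L$ be the tautological divisor on
$X=\PP(V)$. Then $H^1(X,-mL)=H^0(E,\mathrm{Sym}^{m-2}V^*)\neq0$ for all
$m\geqslant2$.
\end{rem}

\section{Pairs and examples, Proofs of Corollary \ref{cor} and Proposition \ref{prop_ex}}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Put $L:=D-(K_X+\Delta)$, and take a log resolution $\mu:Y\to X$. Write
\[
K_Y+\Delta_Y=\mu^*(K_X+\Delta)+E,
\]
where $E\geqslant0$ is integral and exceptional, and $\Delta_Y$ has coefficients in
$[0,1)$ and simple normal crossing support. Then
$\mu^*D+E=K_Y+\lceil\mu^*L\rceil$. By the relative Kawamata--Viehweg vanishing
theorem,
\[
h^{n-1}(X,D)=h^{n-1}(Y,K_Y+\lceil\mu^*L\rceil).
\]

Kawamata's covering theorem (cf.~\cite[Theorem 1-1-1]{KMM87}) gives a finite cover
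$\pi:Z\to Y$ by a projective manifold such that $N:=\pi^*\mu^*L$ is integral and
$\OO_Y(K_Y+\lceil\mu^*L\rceil)$ is a direct summand of $\pi_*\OO_Z(K_Z+N)$. By Serre
duality, $h^{n-1}(X,D)\leqslant h^1(Z,-N)$. The last number is at most one by
Lemmas \ref{lem_red} and \ref{lem_star} and Corollary \ref{cor_smooth}.

(2) Suppose that $H^1(X,-L)\neq0$. Take a resolution $\mu:Y\to X$ which is an
isomorphism over $X_{\mathrm{reg}}$. By Lemmas \ref{lem_red} and \ref{lem_star},
$H^1(Y,-\mu^*L)\neq0$ and $\mu^*L$ satisfies \eqref{star}. By Theorem \ref{main} (2),
$\pi_1(Y)$ has a representation with dense image in $\mathrm{PU}(2)$. Since
$\pi_1(X_{\mathrm{reg}})\to\pi_1(Y)$ is surjective, this contradicts the assumption.
\end{proof}

The examples below are arithmetic analogues of Mumford's surface.

\begin{proof}[Proof of Proposition \ref{prop_ex}]
Let $K$ be a totally real number field of degree $n$, and let $Q$ be a quaternion
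algebra over $K$ which is ramified at exactly one real place. Then $Q$ is a division
algebra. Let $\Gamma$ be a torsion free subgroup of finite index in the norm one
group of an order of $Q$. The real places give an embedding
\[
\Gamma\subseteq\mathrm{SL}_2(\RR)^{n-1}\times\mathrm{SU}(2),
\]
and each projection is injective on $\Gamma$. The quotient
$B:=\Gamma\backslash\HH^{n-1}$ is a projective manifold. Hence so is the
$\PP^1$-bundle
\[
X_0:=\Gamma\backslash(\HH^{n-1}\times\PP^1)\longrightarrow B .
\]
The line bundle $M:=T_{X_0/B}$ is spherical, with $\phi$ the projection to $\PP^1$.

\textbf{We claim that $M$ is strictly nef.} Suppose that $C\to X_0$ is a non-constant
map from a smooth projective curve with $M\cdot C=0$. Lift it to an equivariant map
$\widetilde C\to\HH^{n-1}\times\PP^1$, and let $\Gamma_C\subseteq\Gamma$ be the image
of $\pi_1(C)$. Since $\int_C\theta=0$, the last component of the lift is constant. So
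$\Gamma_C$ embeds in the stabilizer of a point in $\mathrm{SU}(2)$, and is abelian.

Thus $\Gamma_C$ lies in a maximal subfield of $Q$. Its image in each factor
$\mathrm{SL}_2(\RR)$ is therefore conjugate into $\mathrm{SO}(2)$ or into the
diagonal torus. The first group preserves the function $|z|^2$ on the unit disc, and
the second preserves $\arg z$ on $\HH$. The pull-back of this function descends to a
subharmonic function on $C$, so it is constant. By the open mapping theorem, the
corresponding component of the lift is constant. Hence the whole lift is constant,
which is absurd. This proves the claim.

By Theorem \ref{main} (2), $H^1(X_0,M^{-1})\neq0$. The covering lemma of Bloch and
Gieseker (cf.~\cite[Theorem 4.1.10]{Laz04}) gives a finite surjective morphism
$\pi:X\to X_0$ from a projective manifold, and a Cartier divisor $L$ with
$\pi^*M\cong\OO_X(mL)$. Then $L$ is strictly nef. The trace map shows that $\pi^*$ is
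injective on cohomology, so $H^1(X,-mL)\neq0$.
\end{proof}

We close with a question that our method does not reach. For a nef divisor $L$ of
numerical dimension $\nu$ on a projective manifold, the Kawamata--Viehweg theorem
gives $H^i(X,-L)=0$ for $i<\nu$. Theorem \ref{main} describes the first remaining
degree when $\nu=1$.

\begin{ques}\label{ques_higher}
Let $L$ be a strictly nef divisor of numerical dimension $\nu<\dim X$ on a simply
connected projective manifold $X$. Is $H^\nu(X,-L)=0$?
\end{ques}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV04}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[BCE$^+$02]{BCE02}
T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams, T.~Szemberg and
L.~Wotzlaw, A reduction map for nef line bundles, in \emph{Complex geometry
(G\"ottingen, 2000)}, Springer, 2002, 27--36.

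\bibitem[DPS01]{DPS01}
J.-P.~Demailly, T.~Peternell and M.~Schneider,
Pseudo-effective line bundles on compact K\"ahler manifolds,
\emph{Internat. J. Math.} 12 (2001), 689--741.

\bibitem[Har70]{Har70}
R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties},
Lecture Notes in Math. 156, Springer, 1970.

\bibitem[KMM87]{KMM87}
Y.~Kawamata, K.~Matsuda and K.~Matsuki,
Introduction to the minimal model problem,
\emph{Adv. Stud. Pure Math.} 10 (1987), 283--360.

\bibitem[Kob87]{Kob87}
S.~Kobayashi, \emph{Differential geometry of complex vector bundles},
Princeton University Press, 1987.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mum67]{Mum67}
D.~Mumford, Pathologies III, \emph{Amer. J. Math.} 89 (1967), 94--104.

\bibitem[Nee89]{Nee89}
A.~Neeman, \emph{Ueda theory: theorems and problems},
Mem. Amer. Math. Soc. 81 (1989), no.~415.

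\bibitem[Ram72]{Ram72}
C.~P.~Ramanujam, Remarks on the Kodaira vanishing theorem,
\emph{J. Indian Math. Soc.} 36 (1972), 41--51.

\bibitem[Rei78]{Rei78}
M.~Reid, Bogomolov's theorem $c_1^2\leqslant4c_2$, in \emph{Proceedings of the
International Symposium on Algebraic Geometry (Kyoto, 1977)}, Kinokuniya, 1978,
623--642.

\bibitem[Ser95]{Ser95}
F.~Serrano, Strictly nef divisors and Fano threefolds,
\emph{J. Reine Angew. Math.} 464 (1995), 187--206.

\bibitem[Tak97]{Tak97}
K.~Takegoshi, On cohomology groups of nef line bundles tensorized with multiplier
ideal sheaves on compact K\"ahler manifolds,
\emph{Osaka J. Math.} 34 (1997), 783--802.

\bibitem[Tot00]{Tot00}
B.~Totaro, The topology of smooth divisors and the arithmetic of abelian varieties,
\emph{Michigan Math. J.} 48 (2000), 611--624.

\bibitem[Ued83]{Ued83}
T.~Ueda, On the neighborhood of a compact complex curve with topologically trivial
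normal bundle, \emph{J. Math. Kyoto Univ.} 22 (1982/83), 583--607.

\bibitem[UY86]{UY86}
K.~Uhlenbeck and S.-T.~Yau,
On the existence of Hermitian--Yang--Mills connections in stable vector bundles,
\emph{Comm. Pure Appl. Math.} 39 (1986), S257--S293.

\bibitem[WZ21]{WZ21}
J.~Wang and G.~Zhong, Strictly nef divisors on singular threefolds,
arXiv preprint, 2021.

\end{thebibliography}
\end{document}
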